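\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bin}{{\rm Bin}}

\begin{document}
\title{Exact Mean Field Exponents of Interacting Polya Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We calculate the avalanche exponents of the random neighbor version of the
interacting Polya urn model of Marsili and Valleriani. The infinite system has
a stationary state if and only if the number $b$ of black balls exceeds $1$.
In every such state, and for any number $K\ge2$ of neighbors, the size exponent
is $\tau=1+1/b$ for $1<b<2$ and $\tau=3/2$ for $b\ge2$, with a logarithmic
correction at $b=2$. We also obtain the exponents of the number of waves and of
released balls, and the cutoff due to dissipation. All follow from two-sided
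bounds which are uniform in the dissipation rate. For $b\le1$ we prove that, on
a finite lattice of any dimension, the fraction of avalanches which go beyond
their first toppling tends to zero. The non-stationary criticality seen in
simulations is therefore a transient.
}
\maketitle

Much of what is known exactly about Self Organized Criticality (SOC) \cite{btw}
comes from mean field theory. When the neighbors of a toppling site are chosen
at random, an avalanche becomes a branching process \cite{als,zls} and the
infinite system obeys a closed master equation \cite{bg,ch}. The usual outcome
is a size distribution $P(s)\sim s^{-\tau}$ with $\tau=3/2$. The interacting
Polya urns of Marsili and Valleriani \cite{mv} are an intriguing exception. In
their simulations the random neighbor exponents vary with a parameter $b$ and
appear to take the usual values only as $b\to\infty$. They ascribed this to
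correlations carried by the moving balls, and left the calculation of the
exponents open. They also reported numerical evidence for a critical state
which is not stationary, when $b\le1$.

In this Letter we calculate these exponents, and we show that the
non-stationary criticality does not survive at long times. The exponents turn
out to be those of a branching process with a power law offspring distribution.
Such processes are classical \cite{slack}. They were applied to aftershocks by
Saichev, Helmstetter and Sornette \cite{shs}, and to sandpiles on scale-free
networks by Goh, Lee, Kahng and Kim \cite{goh}, who found the same formulae
with $b+1$ as the degree exponent. In those works successive branchings are
independent and their law is given or assumed. Here a toppling has at most $K$
offspring, balls travel in packets of unbounded size which couple successive
topplings, and the branching law is itself the unknown of a nonlinear problem.
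The theorem of Topchii, Vatutin and Dyakonova \cite{tvd} on infinitely many
types does not apply either, since it needs a bounded right eigenvector and
takes the singularity of the generating function as a hypothesis. We borrow
from that theory the idea of projecting on a left eigenvector, and prove the
necessary estimates directly.

Let us recall the model \cite{mv}. Each of $N$ urns holds $b>0$ black balls and
$e+1$ white ones; we call $e\ge0$ its content. An incoming white ball is
accepted with probability $(e+1)/(e+b+1)$, and otherwise it makes the urn
topple. An urn thus accepts its first $e$ balls with probability
\beq
F(e)=\prod_{k=1}^{e}\frac{k}{k+b}\sim\Gamma(b+1)\,e^{-b}.
\eeq
Equivalently, it topples when its content reaches a threshold $h\ge1$, redrawn
after each toppling from the decreasing law
$\psi(h)=F(h-1)-F(h)\sim b\,\Gamma(b+1)h^{-b-1}$. A packet of $q$ balls topples
an urn of content $e$ with probability
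\beq
r(e,q)=1-\frac{F(e+q)}{F(e)}\le\frac{bq}{e+1}.
\label{r}
\eeq
The urn then releases $m=e+q$ balls and its content returns to $0$. With
probability $\lambda$ all these balls are lost. Otherwise each of them goes to
one of the neighbors, independently and uniformly. In the random neighbor
version, $K$ neighbors are drawn anew among the other urns at each
toppling\footnote{Allowing an urn to be its own neighbor makes no difference for
$N=\infty$. We do exclude it in statement {\em 3)} below.}. Unstable urns topple
in parallel waves. When all are stable, the next time step begins with the
addition of one ball to a random urn. We denote by $s$ the number of topplings
of an avalanche, by $w$ its number of waves and by $E\ge s$ the total number of
balls released.

As in Refs.\ \cite{bg,ch}, we study the random neighbor model at $N=\infty$.
Every packet then meets a new urn, whose content is drawn from a distribution
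$\pi(e)$. The avalanche is a branching process of packets, in which the added
ball is generation $0$ and the topplings caused by generation $t$ form wave
$t+1$. A packet of size $q$ produces on average
\beq
A(q,q')=(1-\lambda)K\sum_e\pi(e)r(e,q)\,P[\Bin(e+q,\tfrac1K)=q']
\eeq
packets of size $q'\ge1$, where $\Bin$ is a binomial variable. The mean numbers
of packets of size $q$ and of releases of size $m$ in an avalanche are
\beq
\nu=\sum_{t\ge0}\delta_1A^t,\qquad
\mu(m)=\sum_{e+q=m}\pi(e)\nu(q)r(e,q),
\label{nu}
\eeq
where $\delta_1$ is the unit mass at $q=1$. We write $|\nu|$ and $|\mu|$ for
the total masses. A {\em stationary state} is a distribution $\pi$ such that the
flux $\sum_qq\nu(q)$ is finite, as dissipation ensures in any finite system,
and such that losses and gains balance:
\beq
|\nu|\pi(e)=\sum_{q=1}^{e}\nu(q)\pi(e-q)[1-r(e-q,q)],\quad e\ge1.
\label{bal}
\eeq
The balance at $e=0$, namely $|\nu|\pi(0)=|\mu|$, follows by summation.

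We take $K\ge2$ and $0<\lambda\le1/2$. The positive constants $c$ and $C$ may
change from line to line but depend only on $b$ and $K$, and $f\asymp g$ means
$cg\le f\le Cg$. For $b>1$ set $\alpha=\min(b,2)$. Let $\ell(x)=1+\ln x$ if
$b=2$ and $\ell(x)=1$ otherwise, and define, for real $n,t\ge1$,
\beq
x_n=[n\ell(n)]^{-\frac1\alpha},\quad t_n=nx_n,\quad
y_t=[t\ell(t)]^{-\frac1{\alpha-1}}.
\eeq
Note that $y_{t_n}\asymp x_n$. Our results are the following.

{\em 1) The infinite random neighbor model has a stationary state if and only
if $b>1$.}

{\em 2) For $b>1$ there is $c_0=c_0(b,K)>0$ such that, in every stationary
state,}
\begin{align}
P(s>n)\asymp P(E>n)&\asymp x_n &&\mbox{for }\lambda t_n\le c_0,\label{mains}\\
P(w>t)&\asymp y_t &&\mbox{for }\lambda t\le c_0.\label{mainw}
\end{align}
{\em For $\lambda t_n\le c_0$ and all $R\ge1$ one also has}
\beq
P\Big(E\le Rn,\ \frac{t_n}{R}<w\le Rt_n\,\Big|\,s>n\Big)\ge1-\frac{C}{\sqrt R}.
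\label{joint}
\eeq
{\em Moreover $\av{E}=1/\lambda$ and $\av{s}\asymp1/\lambda$.}

{\em 3) Let $b\le1$, and consider $N<\infty$ urns, on a lattice of any
dimension or with random neighbors, in any initial configuration. Let
${\cal N}_k(T)$ be the number of avalanches with $s\ge k$ in the first $T$
steps. Then, with probability one, ${\cal N}_1(T)\to\infty$ and
${\cal N}_2(T)/{\cal N}_1(T)\to0$.}

In terms of the exponents defined by $P(s>n)\sim n^{1-\tau}$, $w\sim s^\omega$
and $E\sim s^\gamma$, statement {\em 2)} reads
\beq
\tau=1+\frac1{\min(b,2)},\quad\omega=1-\frac1{\min(b,2)},\quad\gamma=1,
\label{expo}
\eeq
for every $K\ge2$\footnote{Ref.\ \cite{mv} proposes $\gamma=\max[1,1/(b-1)]$ for
the number of balls involved in an avalanche. This is the growth exponent of a
sum of independent contents with law $\pi$. Our $E$ counts the balls which are
released. Urns which topple are not a fair sample of $\pi$, and the tail of
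their releases is lighter by one power, see Eq.\ \req{tails}.}. The power law
ends at the size $s_c$ where $\lambda t_{s_c}=1$. Indeed $P(s>n)\le\av{E}/n=
x_n/(\lambda t_n)$, which is much smaller than $x_n$ for $n\gg s_c$. Hence
\beq
s_c\asymp\begin{cases}
\lambda^{-b/(b-1)} & 1<b<2,\\
\lambda^{-2}\ln(1/\lambda) & b=2,\\
\lambda^{-2} & b>2.
\end{cases}
\eeq

Table \ref{tab1} compares Eq.\ \req{expo} with published simulations. The
values of $\tau$ measured in Ref.\ \cite{mv} lie above the exact ones. Nearly
the same excess was found in Ref.\ \cite{goh}, for a model with the same
predicted exponents. This suggests that it is due to finite sizes and to slow
corrections to scaling, which we have not calculated.

\begin{table}
\begin{tabular}{c|ccc|cc}
 & \multicolumn{3}{c|}{$\tau$} & \multicolumn{2}{c}{$\omega$}\\
$b$ & exact & \cite{mv} & \cite{goh} & exact & \cite{mv}\\
\hline
$1.4$ & $12/7$ & $1.885(7)$ & $1.89(3)$ & $2/7$ & $0.34(3)$\\
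$1.6$ & $13/8$ & $1.80(1)$ & $1.75(4)$ & $3/8$ & $0.38(2)$\\
$1.8$ & $14/9$ & $1.68(1)$ & $1.69(3)$ & $4/9$ & $0.40(2)$\\
$2.0$ & $3/2$ & $1.667(7)$ & $1.66(2)$ & $1/2$ & $0.42(1)$\\
$2.5$ & $3/2$ & $1.624(8)$ & -- & $1/2$ & $0.45(1)$\\
$3.0$ & $3/2$ & $1.595(7)$ & -- & $1/2$ & $0.47(1)$\\
\end{tabular}
\caption{The exponents of Eq.\ \req{expo}, the estimates of Ref.\ \cite{mv} for
$N=16384$ urns and $K=2$, and those of Ref.\ \cite{goh} for the sandpile on a
network with degree exponent $b+1$.}
\label{tab1}
\end{table}

Let us begin the proofs with the stationary state. Eq.\ \req{bal} is a renewal
equation for $\pi(e)/F(e)$, and it is equivalent to
\beq
\pi(e)=\pi(0)u(e)F(e).
\label{pi}
\eeq
Here $u(e)\le1$ is the probability that a walk started at $0$, with independent
steps of law $\nu/|\nu|$, visits $e$. If $\bar q$ is the mean step, Wald's
identity gives
\beq
\sum_{e<n}u(e)\ge n/\bar q.
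\label{wald}
\eeq
Therefore $\sum_eu(e)F(e)=\sum_h\psi(h)\sum_{e<h}u(e)\ge\av{h}/\bar q$. For
$b\le1$ this is infinite, so no stationary state exists. For $b>1$, which we
assume until we come to statement {\em 3)}, Eq.\ \req{pi} yields
\beq
\pi(e)\le F(e),\qquad\pi(0)\ge1/\av{h}=1-1/b.
\label{pib}
\eeq

The packet sizes can be expressed through $\pi$. Define
$\Pi(y)=\sum_e\pi(e)(1-y)^e$ and $J_\nu(y)=\sum_q\nu(q)[1-(1-y)^q]$, and
similarly $J_\mu$ and $J_{\nu A}$. The balance equations say that the
convolution $\pi*\nu$ equals $|\nu|\pi+\mu-|\mu|\delta_0$. Taking generating
functions, and then splitting each release among $K$ neighbors, we get
\beq
J_\mu=\Pi J_\nu,\qquad J_{\nu A}(y)=(1-\lambda)KJ_\mu(y/K).
\label{J}
\eeq
Eq.\ \req{nu} implies
\beq
\nu=\delta_1+\nu A,
\label{lin}
\eeq
that is, $J_\nu(y)=y+(1-\lambda)K\Pi(y/K)J_\nu(y/K)$. Dividing by $y$ and
letting $y\to0$, we find $\sum_qq\nu(q)=\sum_mm\mu(m)=1/\lambda$. We may then
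define a random variable $X\ge0$ by
\beq
P(X=k)=\lambda\sum_{q>k}\nu(q),\qquad\av{(1-y)^X}=\frac{\lambda J_\nu(y)}{y}.
\label{X}
\eeq
It is the number of balls which precede a typical ball in its packet.
Eq.\ \req{lin} states that the law of $X$ is invariant under
\beq
X\mapsto\begin{cases}0&\mbox{with probability }\lambda,\\
\Bin(X+e,1/K)&\mbox{otherwise,}\end{cases}
\label{map}
\eeq
where $e$ has law $\pi$ and is independent of $X$. This is a binomial thinning
recursion, of the kind studied in Ref.\ \cite{svh}. Its iteration gives
\beq
J_\nu(y)=y\sum_{n\ge0}(1-\lambda)^n\prod_{k=1}^n\Pi(y/K^k).
\label{sol}
\eeq
In other words, $X$ is distributed as $\sum_{n=1}^G\Bin(e_n,K^{-n})$, with
independent $e_n$ of law $\pi$ and $P(G\ge n)=(1-\lambda)^n$.

This representation provides bounds which do not depend on $\lambda$. Let
$e_n^*$ be independent, with $P(e_n^*\ge k)=\min[1,\sum_{e\ge k}F(e)]$. By
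Eq.\ \req{pib}, $X$ is stochastically smaller than
\[
X^*=\sum_{n\ge1}\Bin(e_n^*,K^{-n}).
\]
Given the $e_n^*$, this is a sum of independent Bernoulli variables, with mean
$Z=\sum_nK^{-n}e_n^*$. A union bound gives
\[
P(Z>x)\le\sum_nP[e_n^*>(\sqrt K-1)K^{n/2}x]\le Cx^{1-b}.
\]
The conditional average of $2^{X^*}$ is at most $\exp Z$, so that
\[
P(X^*>x)\le P(Z>x/2)+2^{-x}\exp(x/2)\le Cx^{1-b}.
\]
Also $P(X^*=0)\ge\av{\exp(-2Z)}>0$. Since $\lambda|\nu|=P(X=0)$ and
$|\mu|=\pi(0)|\nu|$, we conclude that $|\nu|\asymp|\mu|\asymp1/\lambda$ and
$\bar q\le C$.

We can now show that, for all $k\ge1$,
\beq
\lambda\sum_{q\ge k}\nu(q)\le Ck^{-b},\quad
\lambda\sum_{m>k}\mu(m)\asymp k^{-b},\quad\lambda\nu(1)\ge c.
\label{tails}
\eeq
By Eqs.\ (\ref{J},\ref{X}) the first two left-hand sides are $P(X=k-1)$ and
$P(X+e=k)$. Both are non-increasing in $k$. A non-increasing probability at $k$
is at most $2/k$ times the probability of $[k/2,\infty)$, and this proves the
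two upper bounds. It follows that at least half of the mass of $\mu$ lies on
$m\le C$. Hence
$\nu(1)\ge(1-\lambda)\sum_m\mu(m)\,m(1-1/K)^{m-1}\ge c/\lambda$.
Next, a single ball provokes a release of $m$ balls with probability
$\kappa(m)=\pi(0)u(m-1)\psi(m)$. In particular $\kappa(1)\ge c$. Take the
integer $L=\lceil2\bar q\rceil\le C$. Eq.\ \req{wald} and $u\le1$ give
$\sum_{k\le e<Lk}u(e)\ge k$, whence
\beq
\sum_{m>k}\kappa(m)\ge\pi(0)\,k\,\psi(Lk)\ge ck^{-b}.
\label{kap}
\eeq
The remaining lower bound follows from $\mu(m)\ge\nu(1)\kappa(m)$.

In order to construct a stationary state, consider the laws on
$\{0,1,\dots\}$ which have non-increasing probabilities and are stochastically
smaller than $X^*$. They form a non-empty, convex and compact subset of
$\ell^1$. Each of them defines $\nu$ by Eq.\ \req{X}, then $\pi$ by
Eq.\ \req{pi}, and then a new law by Eq.\ \req{map}. The new law has
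non-increasing probabilities, because by Eq.\ \req{J} it corresponds to the
positive measure $\delta_1+\nu A$. It is smaller than $X^*$, because
$\Bin(X^*+e^*,1/K)$ has the law of $X^*$. The map is continuous: $\lambda|\nu|$
is bounded away from zero, each $u(e)$ is a polynomial in finitely many ratios
$\nu(q)/|\nu|$, and $\pi\le F$ allows dominated convergence. Schauder's theorem
gives a fixed point, that is, a solution of Eqs.\ (\ref{bal},\ref{lin}) with
finite flux. We still have to check that this $\nu$ is the series in
Eq.\ \req{nu}. We shall do so after Eq.\ \req{h3} is proved, and until then we
use only Eqs.\ (\ref{bal},\ref{lin}).

Let us turn to the avalanches. We consider two events. The first is $\{w>t\}$.
For the second, we mark each toppling independently with probability
$1-\exp(-\theta)$, where $0<\theta\le1$, and we ask that some toppling be
marked. In both cases let $g_q$ be the probability of the event when the
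avalanche starts from a packet of size $q$, with $g_0=0$. In the marked case
$g_1=1-\av{\exp(-\theta s)}$. Either event occurs for an avalanche whenever it
occurs for the sub-avalanche of one of its packets. Furthermore $g_q$ is
non-decreasing in $q$. To see this, assign in advance a content, a threshold and
a dissipation variable to each vertex of the $K$-ary tree, and a random route
down the tree to each ball. Extra balls can then only add topplings.

The key point is that a packet of $q$ balls acts, up to constant factors, like
$q$ independent balls. More precisely, we claim that
\begin{align}
&g_q\le Cq^bg_1,\qquad a\equiv\lambda\sum_q\nu(q)g_q\asymp g_1,\label{h1}\\
&g_q\ge c\min(1,qg_1)\quad\mbox{if }\lambda\ln(1/g_1)\le1,\label{h2}\\
&g_q\le Cqg_1\quad\mbox{in the marked case.}\label{h3}
\end{align}
Throughout, we fix $\eta$ with $0<\eta<\alpha-1$.

For Eq.\ \req{h1}, start from one ball and let $Q$ be the size of the largest
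packet of generation $1$, with $Q=0$ if there is none. A release of more than
$Kk$ balls which is not lost contains a packet of size at least $k$. So
$P(Q\ge k)\ge ck^{-b}$ by Eq.\ \req{kap}, and $g_1\ge\av{g_Q}\ge ck^{-b}g_k$.
Summing by parts and using Eq.\ \req{tails}, we also get
\[
g_1\ge\sum_{k\ge1}(g_k-g_{k-1})P(Q\ge k)\ge ca.
\]
Conversely, $a\ge\lambda|\nu|g_1\ge cg_1$.

For Eq.\ \req{h2}, note that a packet of $n$ balls fails to topple its urn with
probability
\[
\sum_e\pi(e)\frac{F(e+n)}{F(e)}\le\sum_eF(e+n)\le C(1+n)^{-\eta}.
\]
The bound also covers $n=0$, which we count as a failure. Fix a path of $k$
steps down the tree. The number $B_i$ of the $q$ initial balls whose routes
follow it for $i$ steps has law $\Bin(q,K^{-i})$. Thus
$\av{(1+B_i)^{-\eta}}\le\av{(1+B_i)^{-1}}^\eta\le(K^i/q)^\eta$. If no release
along the path is lost, the probability that its end receives no packet is
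therefore at most
\[
C\sum_{i=0}^k(K^i/q)^\eta\le C(K^k/q)^\eta.
\]
Choose the constant $q_1$ so that this is at most $1/2$ when $K^k\le q/q_1$.
For $q_1\le q\le1/g_1$, take the largest such $k$. Then $\lambda\ln q\le1$,
so $(1-\lambda)^k\ge c$. The number $M\le K^k$ of packets in generation $k$
thus has $\av{M}\ge cK^k$. These packets evolve independently, and concavity
in $M$ gives
\[
g_q\ge\av{1-(1-g_1)^M}\ge c\,[1-(1-g_1)^{K^k}]\ge cqg_1.
\]
The ranges $q<q_1$ and $q>1/g_1$ follow by monotonicity.

For Eq.\ \req{h3} we use the function $V(q)=2q-q^{1-\eta}$, which lies between
$q$ and $2q$ on the integers. One more ball raises $V$ by at most $2$, so
\[
(AV)(q)\le2\sum_e\pi(e)r(e,q)\,e+K\av{V(\Bin(q,\tfrac1K))}.
\]
By Eqs.\ (\ref{r},\ref{pib}) the sum is at most
$\sum_eF(e)\min(e,bq)=o(q^{1-\eta})$. By the law of large numbers the last term
is $2q-[K^\eta+o(1)]q^{1-\eta}$. Since $K^\eta>1$, there is a constant $q_0$
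such that $(AV)(q)\le V(q)-1$ for $q>q_0$. Put $B=\max(\theta,g_{q_0})$. Then
$B\le Cg_1$, by Eq.\ \req{h1} and because $g_1\ge\kappa(1)\theta/2$. Let
$g^{[n]}_q$ be the probability of a mark in the first $n$ waves, so that
$g^{[0]}=0$ and $g^{[n+1]}\le\theta+Ag^{[n]}$. Suppose that $g^{[n]}\le BV$.
For $q>q_0$ we get $g_q^{[n+1]}\le\theta+B[V(q)-1]\le BV(q)$. For
$1\le q\le q_0$ we have directly $g_q^{[n+1]}\le g_{q_0}\le BV(q)$. By
induction $g\le BV$, which is Eq.\ \req{h3}.

This also completes the proof of statement {\em 1)}. Let $\av{s}_q$ be the mean
size of an avalanche started by a packet $q$. Eq.\ \req{lin} gives
$\sum_t\delta_1A^t\le\nu$, hence $\av{s}_1\le|\mu|<\infty$. Dividing
Eq.\ \req{h3} by $\theta$ and letting $\theta\to0$, we find
$\av{s}_q\le Cq\av{s}_1$. Every packet topples with probability at least
$\kappa(1)$, so
\[
\kappa(1)\sum_t|\nu A^t|\le\sum_q\nu(q)\av{s}_q<\infty.
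\]
Thus $\nu A^t\to0$, and the iteration of Eq.\ \req{lin} yields Eq.\ \req{nu}.
In particular $\av{s}=|\mu|\asymp1/\lambda$ and
$\av{E}=\sum_mm\mu(m)=1/\lambda$.

The exponents now come from one exact identity. Let $\hat g_q$ be the
probability that the event occurs in the sub-avalanche of at least one child of
a packet $q$. If $m$ balls are split at random into $q_1,\dots,q_K$, define
\[
D_m=\Big\langle\sum_ig_{q_i}-1+\prod_i(1-g_{q_i})\Big\rangle.
\]
Then $\hat g_q=(Ag)_q-(1-\lambda)\sum_e\pi(e)r(e,q)D_{e+q}$. We multiply by
$\lambda\nu(q)$, sum over $q$ and use $\nu A=\nu-\delta_1$. The result is
\beq
\lambda\sum_q\nu(q)\hat g_q=a-\lambda g_1-D,
\label{id}
\eeq
where $D=\lambda(1-\lambda)\sum_m\mu(m)D_m$.

To estimate $D$, note that $D_1=0$ and that, by inclusion and exclusion,
$\av{g_{q_1}g_{q_2}}\le D_m\le\sum_{i<j}\av{g_{q_i}g_{q_j}}$. For $m\ge2$, both
$q_1$ and $q_2$ are at least $m/(2K)$ with probability at least $c$, since this
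probability is positive and tends to $1$ as $m\to\infty$. So Eq.\ \req{h2} and
Eq.\ \req{h3}, where they apply, bound $D_m$ respectively from below and from
above by a constant times $\min(1,mg_1)^2$. A summation by parts with
Eq.\ \req{tails} gives, for $0<x\le1$,
\beq
\lambda\sum_{m\ge2}\mu(m)\min(1,mx)^2\asymp\Psi(x)\equiv x^\alpha\ell(1/x).
\eeq
It is here that the value $b=2$ appears. We obtain
\begin{align}
\lambda g_1+D&\ge c\,[\lambda g_1+\Psi(g_1)]&&\mbox{for both events},\label{Dlow}\\
D&\le C\Psi(g_1)&&\mbox{in the marked case}.\label{Dup}
\end{align}
Eq.\ \req{Dlow} holds also when the condition in Eq.\ \req{h2} fails. Indeed in
that case $\Psi(g_1)\le Cg_1^{1+\eta}\le Cg_1\exp(-\eta/\lambda)\le C\lambda g_1$.

Take first the event $\{w>t\}$, with integer $t\ge0$, and write $a_t$ for $a$.
Then $a_t\le1$ and $a_t\asymp P(w>t)$. Here $\hat g_q$ is the probability that
$w>t+1$, so Eqs.\ (\ref{h1},\ref{id},\ref{Dlow}) give
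\beq
a_{t+1}\le a_t-c\,[\lambda a_t+\Psi(a_t)].
\eeq
Since $\Psi$ is increasing,
\[
ct\le\sum_{j<t}\frac{a_j-a_{j+1}}{\Psi(a_j)}
\le\int_{a_t}^1\frac{dx}{\Psi(x)}\le\frac{Ca_t}{\Psi(a_t)}.
\]
Solving for $a_t$, we find $P(w>t)\le Cy_t$ for all $t\ge1$.

Next, $\nu A\le\nu$ and $\delta_1\le\nu/\nu(1)$ imply
$\delta_1A^t\le\nu/\nu(1)$. The mean number of balls released in any given wave
is therefore at most $1/[\lambda\nu(1)]\le C$. By Markov's inequality
\beq
P(E>n,\ w\le t)\le Ct/n.
\label{markov}
\eeq
The choice $t=t_n$ gives, for all $n\ge1$,
\beq
P(s>n)\le P(E>n)\le Ct_n/n+Cy_{t_n}\le Cx_n.
\label{up}
\eeq

For the lower bounds we use the marked event. Now $g_q-\hat g_q$ is the
probability that the first toppling is marked and no later one is. A single ball
releases exactly one ball with probability $\kappa(1)$, and that ball is
absorbed with probability at least $\pi(0)/(b+1)$. Hence
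$g_1-\hat g_1\ge c\theta$, and Eqs.\ (\ref{tails},\ref{id}) give
\[
\lambda g_1+D=\lambda\sum_q\nu(q)(g_q-\hat g_q)\ge c\theta.
\]
Set $\theta=1/n$ and recall Eq.\ \req{Dup}. Either $g_1\ge c/(\lambda n)$, or
$\Psi(g_1)\ge c/n$. Since $\Psi(x_n)\asymp1/n$, in both cases
\beq
1-\av{\exp(-s/n)}\ge cx_n\quad\mbox{if }\lambda t_n\le1.
\label{lap}
\eeq
Eq.\ \req{up} implies $\av{\min(s,n)}\le Cnx_n$, because $1/\alpha<1$. For
$R\ge1$ and $\lambda t_n\le1/R$ we have $\lambda t_{Rn}\le1$, and so
\begin{align*}
P(s>n)&\ge1-\av{\exp(-s/Rn)}-\frac{\av{\min(s,n)}}{Rn}\\
&\ge\Big(c\,[R\ell(R)]^{-1/\alpha}-\frac CR\Big)x_n.
\end{align*}
For a large constant $R$ the bracket is positive, which proves
Eq.\ \req{mains}. Given $t$, choose $n$ such that $t_n=R't$, with $R'$ another
large constant. If $\lambda t$ is small enough, Eq.\ \req{markov} gives
\[
P(w>t)\ge P(s>n)-Ct/n\ge(c-C/R')x_n\ge cy_t.
\]
This is Eq.\ \req{mainw}, after decreasing $c_0$. Finally, for any $R\ge1$, the
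three events $\{E>Rn\}$, $\{w>Rt_n\}$ and $\{s>n,\,w\le t_n/R\}$ have
probabilities at most $CR^{-1/\alpha}x_n$, $Cx_n/R$ and $Cx_n/R$. Dividing by
$P(s>n)\asymp x_n$ we obtain Eq.\ \req{joint}. Statement {\em 2)} is proved.

Let us finally discuss the phase $b\le1$, where we work directly with the
finite system. Constants may now depend also on $N$ and $\lambda$. We assign in
advance to each urn an independent sequence of thresholds and of dissipation
variables. Every urn receives infinitely many balls from the drive, so
${\cal N}_1\to\infty$. We shall use repeatedly the strong law of large numbers
for martingales whose increments have bounded variance \cite{hh}.

Whatever the past, all the releases of a given wave are lost with probability
at least $\lambda^N$. This has two consequences. First, the number of waves of a
non-empty avalanche is dominated by a geometric variable, so the total number
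$S(T)$ of topplings satisfies $S\le C{\cal N}_1$ for large $T$. Second, call an
avalanche {\em short} if it has a second wave and all the releases of that wave
are lost. If ${\cal N}_2\to\infty$, a fraction at least $\lambda^N$ of the
avalanches with $s\ge2$ are asymptotically short. It is then enough to prove
that the number of short avalanches is $o(S)$.

A short avalanche starts at some urn $j$, topples some urn $i\ne j$ in its
second wave, and leaves both with zero content and fresh thresholds. Fix the
pair $(i,j)$. After such an avalanche, let $Y$ be the number of topplings of
$j$ before the next toppling of $i$. We claim that, whatever the past,
\beq
P(Y\ge y)\ge\frac{c}{y\ln y},\qquad y\ge2.
\label{Y}
\eeq
To show this, let $n$ be an integer and consider four independent events:
{\em (a)} the new threshold of $i$ exceeds $n$; {\em (b)} the next release of
every urn is lost; {\em (c)} the drive puts at least $n/(2N)$ balls on $j$ in
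the next $n$ steps; {\em (d)} the next $y$ thresholds of $j$, beginning with
the current one, add up to at most $n/(2N)$.

On {\em (b)}, no ball now stored in the system ever reaches another urn. Urn
$i$ can then collect at most $n$ balls in $n$ steps, and on {\em (a)} it does
not topple. An urn with threshold $h$ topples after at most $h$ balls from the
drive, so on {\em (c)} and {\em (d)} urn $j$ topples at least $y$ times in
those steps. Together, the four events imply $Y\ge y$. The first two have
probabilities $F(n)$ and $\lambda^N$, and the third has probability at least
$1/2$ for large $n$. By Markov's inequality, applied to the thresholds
truncated at $n$, the fourth has probability at least $1/2$ provided that
$y\av{\min(h,n)}\le n/(4N)$. Now $\av{\min(h,n)}$ is of order $n^{1-b}$ for
$b<1$ and $\ln n$ for $b=1$. We may thus take $n=\lceil Cy^{1/b}\rceil$ or
$n=\lceil Cy\ln y\rceil$ respectively. Then $F(n)\ge c/(y\ln y)$, which proves
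Eq.\ \req{Y}.

Let $Y_k$ be the value of $Y$ after the $k$th short avalanche of the pair
$(i,j)$. It is determined by the time of the next one, and different $Y_k$
count disjoint sets of topplings. The right-hand side of Eq.\ \req{Y} is not
summable, so the conditional mean of $\min(Y_k,L)$ is bounded below by a
constant which diverges with $L$. If there are infinitely many such avalanches,
the strong law applied for each $L$ gives $(Y_1+\dots+Y_k)/k\to\infty$. In any
case their number is $o(S)$. There are finitely many pairs, and statement
{\em 3)} follows. A power law may well be visible over a long window of times,
as it was at $b=1$ in Ref.\ \cite{mv}. Its weight, however, tends to zero, and
the distribution of non-empty avalanches converges to the unit mass at $s=1$.

In conclusion, the mean field exponents of interacting Polya urns are given by
Eq.\ \req{expo}. The correlations carried by the balls make a large release act
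as a proportional number of independent perturbations, and they change the
exponents only when the thresholds have infinite variance. The usual values
$\tau=3/2$ and $\omega=1/2$ are thus reached at $b=2$, rather than as
$b\to\infty$. At the other end $\tau\to2$ as $b\to1^+$, close to the value
measured at $b=1$ in Ref.\ \cite{mv}, but for $b\le1$ a finite system has no
limiting critical distribution. Some questions remain open. Statement {\em 2)}
concerns cumulative distributions, up to constant factors, in the stationary
states of the infinite system. It holds in all of these states, but we have not
proved that there is only one, nor that the invariant measure of $N$ urns
converges to one of them. The exponents in $d=1$ and $d=2$, where an avalanche
visits the same urn many times, are still known only numerically.

\end{document}
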